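\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mcap}{{\cap}}
\newcommand{\mcup}{{\cup}}
\newcommand{\mwedge}{{\curlywedge}}
\newcommand{\mvee}{{\curlyvee}}
\newcommand{\mmid}{{\,|\,}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\YD}{{}_A^A\mathcal{YD}}

\begin{document}

\title{Handlebody-knot invariants derived from central integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ishii and Masuoka derived invariants of handlebody-links from finite-dimensional
unimodular Hopf algebras, by showing that such a Hopf algebra defines a braided functor
from handlebody-tangles to Yetter--Drinfeld modules.
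We give a shorter and more elementary proof of their theorem, over any field.
It rests on the fact that a two-sided integral is central.
One identity, valid in every Hopf algebra, then takes the place of the non-degeneracy
theorem of Larson and Sweedler and of Radford's formula for the Nakayama automorphism.
Of the theory of integrals we use only their existence.
\end{abstract}

\section{Introduction}

By a \textit{handlebody-link} we mean a finite family of disjoint handlebodies of positive
genus in $S^3$, taken up to ambient isotopy; a connected one is a \textit{handlebody-knot}.
Our purpose is to simplify the proof of the theorem of Ishii and Masuoka~\cite{IM14}
which produces invariants of handlebody-links from Hopf algebras.

Ishii~\cite{Ishii08} described handlebody-links by moves on diagrams of trivalent graphs,
and Ishihara and Ishii~\cite{II12} gave the corresponding moves for tangles with a height
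function. Starting from these moves, Ishii and Masuoka proved a result in three parts.
First, braided tensor functors on the category of handlebody-tangles correspond to
quantum-commutative quantum-symmetric algebras (Theorem~\ref{thm:functor} below).
Second, and this is the main point, every finite-dimensional unimodular Hopf algebra $A$
is such an algebra among its own Yetter--Drinfeld modules, and so gives an invariant $F_A$
(Theorem~\ref{thm:main}).
Third, under a condition on the center of $A$, a constant factor which may be zero can be
removed from $F_A$ (Theorem~\ref{thm:modified}).
We prove all three parts in their original generality, starting from the same moves.

The proof of the second part in~\cite{IM14} begins with the bilinear form $\lambda(ab)$,
where $\lambda$ is an integral in $A^*$. The form is non-degenerate by a theorem of Larson
and Sweedler~\cite{LS69}, which comes from the structure theorem for Hopf modules.
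It is $A$-linear by Radford's formula $\lambda(ab)=\lambda(bS^2(a))$ for unimodular
$A$~\cite{Radford94}. Its dual tensor is then determined, and is shown to be invariant by a
separate calculation. Shimizu~\cite{Shimizu17} gave another proof, valid for unimodular
finite tensor categories, which compares the two adjoints of the forgetful functor on the
Drinfeld center by means of the distinguished invertible object.
See Shibata and Shimizu~\cite{SS18} for quasi-Hopf algebras, and \cite{FLP24,Yadav22} for
constructions by Frobenius monoidal functors. These works reach further than ours,
and need more theory.

We begin instead with the tensor $U=S(\Lambda_{(1)})\otimes\Lambda_{(2)}$, where $\Lambda$
is a two-sided integral in $A$, and use the one-line identity~\eqref{eq:key} twice.
Since $\Lambda$ is central, the identity shows that $U$ is invariant.
Since $\Lambda$ is an integral, it shows that the first factors of $U$ span a left ideal,
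which turns out to contain $1$. The required properties of $\lambda$ are then read off by
comparing coefficients. Thus the two theorems just mentioned are not needed, and neither
are the uniqueness of integrals or any calculation with $S^{-1}$.
In the first part, we reduce the longest verification, that of the first Reidemeister move,
to one short calculation for both signs.

The ingredients have the following sources. The correspondence between central elements and
invariant tensors (Lemma~\ref{lem:center}) is due to Ishii and
Masuoka~\cite[Sect.~5]{IM14}, who use it only for the third part. We reprove it
from~\eqref{eq:key}; our observation is that it also yields the second part.
Equation~\eqref{eq:Casimir} is classical, and the argument with a one-sided ideal is a form
of one by Sweedler~\cite{Sweedler69}; for treatments of integrals without Hopf modules see
Van Daele~\cite{VanDaele97} and Kauffman and Radford~\cite{KR99}.
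That a commutative symmetric Frobenius algebra has trivial twist is also well known;
see~\cite[Sect.~4]{FSS11}. For the third part we keep the idea of~\cite{IM14}.

The sections are arranged as follows. Section~2 states the moves of Ishihara and Ishii.
Sections~3, 4 and~5 prove the three parts in turn.

\section{The category of handlebody-tangles}

A \textit{handlebody-tangle} is a regular neighborhood of a finite graph in a cube.
The graph may have circle components; it meets the boundary exactly in its univalent
vertices, which stand in a row on the top face and a row on the bottom face, and its other
vertices are trivalent. We identify neighborhoods which are related by an isotopy of the
cube respecting the order of the end disks on these two faces.
A handlebody-tangle with $m$ bottom disks and $n$ top disks is a morphism $m\to n$ of a
strict tensor category $\mathcal{T}$ with objects $0,1,2,\dots$.
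In the composite $T\circ T'$ the tangle $T$ lies above $T'$, and in the tensor product,
written $TT'$, it lies to the left. Handlebody-links are the morphisms $0\to0$.

We write $\mmid$ for the identity of $1$, and
\[ \mcap:2\to0,\quad \mcup:0\to2,\quad \mwedge:2\to1,\quad \mvee:1\to2,\quad X^{\pm}:2\to2 \]
for the thickened cap, cup, two trivalent vertices and two crossings. We put $X=X^+$.
Passing one group of strands over another defines a braiding of $\mathcal{T}$, whose value
at $(1,1)$ is $X$.

The following Reidemeister-type theorem is the topological starting point both
of~\cite{IM14} and of this paper. We state it, as is done there, in the language of
presentations~\cite[Sect.~XII.1]{Kassel95}.

\begin{proposition}[{Ishihara--Ishii~\cite[Theorem 11]{II12}}]\label{prop:moves}
The morphisms $\mcap$, $\mcup$, $\mwedge$, $\mvee$, $X^\pm$ and the following relations form
a presentation of the strict tensor category $\mathcal{T}$.
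\begin{align}
&(\mmid\mcap)\circ(\mcup\mmid)=\mmid=(\mcap\mmid)\circ(\mmid\mcup),\label{eq:zigzag}\\
&\mwedge\circ(\mwedge\mmid)=\mwedge\circ(\mmid\mwedge),\label{eq:assoc}\\
&\mwedge\circ X^\pm=\mwedge,\label{eq:comm}\\
&X\circ X^-=\mmid\mmid,\qquad
 (X\mmid)\circ(\mmid X)\circ(X\mmid)=(\mmid X)\circ(X\mmid)\circ(\mmid X),\label{eq:braid}\\
&(\mwedge\mmid)\circ(\mmid X)\circ(X\mmid)=X\circ(\mmid\mwedge),\label{eq:slide1}\\
&(\mmid\mwedge)\circ(X\mmid)\circ(\mmid X)=X\circ(\mwedge\mmid),\label{eq:slide2}\\
&(\mcap\mmid)\circ(\mmid X^\pm)=(\mmid\mcap)\circ(X^\mp\mmid),\label{eq:turnX}\\
&(\mmid\mcap)\circ(\mvee\mmid)=\mwedge=(\mcap\mmid)\circ(\mmid\mvee),\label{eq:turnY}\\
&(\mmid\mcap)\circ(X^\pm\mmid)\circ(\mmid\mcup)=\mmid.\label{eq:curl}
\end{align}
\end{proposition}

In other words, a strict tensor functor from $\mathcal{T}$ to a strict tensor category is
the same as an object together with six morphisms which satisfy these relations.

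\section{Quantum-commutative quantum-symmetric algebras}

Let $\mathcal{B}$ be a tensor category with unit object $I$ and braiding $c$.
Given an object $A$, we reuse the symbols above, writing $\mmid=\id_A$ and
$X^\pm=c_{A,A}^{\pm1}$.

\begin{definition}[\cite{IM14}]\label{def:algebra}
A \textit{quantum-commutative quantum-symmetric algebra} in $\mathcal{B}$ is an object $A$
with morphisms
\[ \mwedge=m_A:A\otimes A\to A,\quad \mcap=\mathrm{ev}_A:A\otimes A\to I,\quad
   \mcup=\mathrm{coev}_A:I\to A\otimes A \]
which satisfy \eqref{eq:zigzag}, \eqref{eq:assoc} and
\begin{equation}\label{eq:axioms}
\mcap\circ(\mwedge\mmid)=\mcap\circ(\mmid\mwedge),\qquad
\mwedge\circ X=\mwedge,\qquad \mcap\circ X=\mcap.
\end{equation}
No unit is required.
\end{definition}

A tensor functor $F:\mathcal{T}\to\mathcal{B}$ is \textit{almost strict} if $F(n)$ is the
power $F(1)^{\otimes n}$ bracketed from the left, and the tensor structure of $F$ consists
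of the canonical isomorphisms of Mac Lane's coherence theorem.
For strict $\mathcal{B}$ this just means that $F$ is strict.

\begin{theorem}\label{thm:functor}
\begin{itemize}
\item[(1)] For each quantum-commutative quantum-symmetric algebra $A$ in $\mathcal{B}$,
exactly one braided, almost strict tensor functor $F_A:\mathcal{T}\to\mathcal{B}$ sends
$1$, $\mwedge$, $\mcap$, $\mcup$ to $A$, $m_A$, $\mathrm{ev}_A$, $\mathrm{coev}_A$.
In particular, $F_A(H)\in\operatorname{End}(I)$ is an invariant of handlebody-links $H$.
\item[(2)] Every braided tensor functor $\mathcal{T}\to\mathcal{B}$ is isomorphic to
some $F_A$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) We may assume that $\mathcal{B}$ is strict. Indeed, by coherence, the morphisms
$A^{\otimes m}\to A^{\otimes n}$, tensored by means of the canonical isomorphisms, form a
strict braided tensor category with objects $0,1,2,\dots$, and we seek a strict functor
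into it.

Define $\mvee=(\mwedge\mmid)\circ(\mmid\mcup)$ in $\mathcal{B}$. This equality holds in
$\mathcal{T}$, so the images of all six generators are forced, and $F_A$ is unique.
We check the relations. Of these, \eqref{eq:zigzag}--\eqref{eq:comm} are immediate from the
definition, and \eqref{eq:braid} holds for any braiding. Naturality of $c$ with respect to
$\mwedge$ is \eqref{eq:slide1} and \eqref{eq:slide2}. Naturality with respect to $\mcap$ reads
\begin{equation}\label{eq:natural}
(\mcap\mmid)\circ(\mmid X)\circ(X\mmid)=\mmid\mcap,\qquad
(\mmid\mcap)\circ(X\mmid)\circ(\mmid X)=\mcap\mmid,
\end{equation}
which becomes \eqref{eq:turnX} when the last crossing is moved to the other side.
For \eqref{eq:turnY}, we have by \eqref{eq:zigzag} and \eqref{eq:axioms}
\begin{align*}
(\mmid\mcap)\circ(\mvee\mmid)&=\mwedge\circ(\mmid\mmid\mcap)\circ(\mmid\mcup\mmid)=\mwedge,\\
(\mcap\mmid)\circ(\mmid\mvee)&=(\mcap\mmid)\circ(\mwedge\,\mcup)=\mwedge.
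\end{align*}
Finally, let $t$ be the left-hand side of \eqref{eq:curl}, and pair it with one more strand.
Using \eqref{eq:turnX}, \eqref{eq:zigzag} and \eqref{eq:axioms} in turn, we find
\begin{align*}
\mcap\circ(\mmid t)
&=\mcap\circ(\mcap\mmid\mmid)\circ(\mmid X^\pm\mmid)\circ(\mmid\mmid\mcup)\\
&=\mcap\circ(\mmid\mcap\mmid)\circ(X^\mp\,\mcup)=\mcap\circ X^\mp=\mcap.
\end{align*}
The pairing $\mcap$ is non-degenerate by \eqref{eq:zigzag}, so $t=\mmid$.
Hence $F_A$ exists. It is braided because in both categories the braiding of two tensor
powers is the same word in $X$.

(2) The equalities of Definition~\ref{def:algebra} hold for the object $1$ of $\mathcal{T}$
by evident isotopies, and a braided tensor functor $F$ carries them over to $A=F(1)$.
The isomorphisms $A^{\otimes n}\simeq F(n)$ given by the tensor structure identify $F$ with
an almost strict functor, which is $F_A$ by uniqueness.
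\end{proof}

\begin{remark}
The verification above used only \eqref{eq:zigzag}, \eqref{eq:assoc},
\eqref{eq:braid}--\eqref{eq:slide2}, \eqref{eq:axioms} and \eqref{eq:natural}, all of which
hold in $\mathcal{T}$. So these relations present $\mathcal{T}$ on the five generators
$\mcap$, $\mcup$, $\mwedge$, $X^\pm$. This is the presentation of~\cite[Sect.~2]{IM14}.
\end{remark}

\section{Central integrals and Yetter--Drinfeld modules}

Let $A$ be a finite-dimensional Hopf algebra over a field $k$, with product $m_A$, coproduct
$\Delta(a)=a_{(1)}\otimes a_{(2)}$, counit $\varepsilon$, antipode $S$ and center $Z(A)$.
An element $\Lambda\in A$ is a \textit{left integral} if $a\Lambda=\varepsilon(a)\Lambda$
for all $a$, and a \textit{right integral} if $\Lambda a=\varepsilon(a)\Lambda$ for all $a$.
Non-zero integrals of each kind exist~\cite{LS69}, and $A$ is \textit{unimodular} if the two
kinds coincide. We fix a non-zero left integral $\lambda$ in $A^*$, that is, a non-zero
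linear form with
\begin{equation}\label{eq:lambda}
a_{(1)}\lambda(a_{(2)})=\lambda(a)1,\qquad a\in A.
\end{equation}

A \textit{Yetter--Drinfeld module} is a left $A$-module with a left coaction
$\rho(v)=v_{(-1)}\otimes v_{(0)}$ such that
$\rho(av)=a_{(1)}v_{(-1)}S(a_{(3)})\otimes a_{(2)}v_{(0)}$.
With the maps that are $A$-linear and $A$-colinear, and the usual tensor product of modules
and comodules, they form a tensor category $\YD$, braided by
$c(v\otimes w)=v_{(-1)}w\otimes v_{(0)}$; see~\cite[Sect.~10.6]{Montgomery93}.
We call $v$ \textit{invariant} if $av=\varepsilon(a)v$ for all $a$ and $\rho(v)=1\otimes v$,
that is, if $1\mapsto v$ is a morphism from the unit object $k$.

Give $A$ the action $a\triangleright b=a_{(1)}bS(a_{(2)})$ and the coaction $\Delta$.
Expanding the definitions, we have
\begin{gather}
\Delta(a\triangleright b)=a_{(1)}b_{(1)}S(a_{(3)})\otimes(a_{(2)}\triangleright b_{(2)}),
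\qquad a\triangleright(bd)=(a_{(1)}\triangleright b)(a_{(2)}\triangleright d),\notag\\
(a_{(1)}\triangleright b)\,a_{(2)}=ab.\label{eq:qcomm}
\end{gather}
As $\Delta$ is multiplicative, this says that $A$ is an object of $\YD$, that $m_A$ is a
morphism, and that $m_A\circ c_{A,A}=m_A$.

We multiply tensors from the outside, $a(x\otimes y)b=ax\otimes yb$, and put
\[ \theta(x)=S(x_{(1)})\otimes x_{(2)}. \]
The identity on which the proof rests is
\begin{equation}\label{eq:key}
a_{(1)}\,\theta(xa_{(2)})=a_{(1)}S(a_{(2)})S(x_{(1)})\otimes x_{(2)}a_{(3)}=\theta(x)\,a.
\end{equation}

\begin{lemma}\label{lem:center}
The invariant elements of $A\otimes A$ are the $\theta(z)$ with $z\in Z(A)$.
\end{lemma}

\begin{proof}
Let $z$ be central. By the definition of the diagonal action and by \eqref{eq:key},
\begin{align*}
a\triangleright\theta(z)&=a_{(1)}\,\theta(a_{(2)}z)\,S(a_{(3)})
=a_{(1)}\,\theta(za_{(2)})\,S(a_{(3)})\\
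&=\theta(z)\,a_{(1)}S(a_{(2)})=\varepsilon(a)\theta(z).
\end{align*}
Also $\rho(\theta(z))=S(z_{(2)})z_{(3)}\otimes S(z_{(1)})\otimes z_{(4)}=1\otimes\theta(z)$.

For the converse, which is needed only in Section~5, let $W=\sum x\otimes y$ be invariant
and put $z=\sum\varepsilon(x)y$. Applying $\varepsilon$ to the middle factor of
$\rho(W)=1\otimes W$ gives $\sum xy_{(1)}\otimes y_{(2)}=1\otimes z$, whence
$W=\sum xy_{(1)}\theta(y_{(2)})=\theta(z)$. Since $\varepsilon$ is $A$-linear, we have
$a\triangleright z=\varepsilon(a)z$, and so $z$ is central by \eqref{eq:qcomm}.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $A$ is unimodular. Then it has a two-sided integral $\Lambda$ with
$\lambda(\Lambda)=1$, and the maps
\[ m_A,\qquad \mathrm{ev}_A=\lambda\circ m_A,\qquad
   \mathrm{coev}_A:1\mapsto S(\Lambda_{(1)})\otimes\Lambda_{(2)} \]
make $A$ a quantum-commutative quantum-symmetric algebra in $\YD$.
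\end{theorem}

\begin{proof}
Take any two-sided integral $\Lambda\ne0$ and a basis $(\alpha_i)$ of $A$, and write
\[ U=\theta(\Lambda)=\sum_i\beta_i\otimes\alpha_i. \]
As $a\Lambda=\varepsilon(a)\Lambda=\Lambda a$, the integral is central, so $U$ is invariant
by Lemma~\ref{lem:center}. Moreover, \eqref{eq:key} with $x=\Lambda$ reads
\begin{equation}\label{eq:Casimir}
aU=Ua,\qquad a\in A.
\end{equation}
Hence the span $J$ of the $\beta_i$ is a left ideal. Choose $f\in A^*$ with $f(\Lambda)=1$.
The map $x\otimes y\mapsto S^2(y_{(1)})\,x\,f(y_{(2)})$ takes $J\otimes A$ into $J$, and it
takes $U$ to
\[ S\bigl(\Lambda_{(1)}S(\Lambda_{(2)})\bigr)f(\Lambda_{(3)})=1. \]
So $J=A$, and $(\beta_i)$ is a basis. The rest is a comparison of coefficients in this basis.

By \eqref{eq:lambda} we have $\sum_i\beta_i\lambda(\alpha_i)=\lambda(\Lambda)1$.
Since $\lambda\neq0$, it follows that $\lambda(\Lambda)\ne0$, and we rescale $\Lambda$ so that
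$\lambda(\Lambda)=1$. Now $\id\otimes\lambda$ applied to \eqref{eq:Casimir} gives
\[ a=\sum_i\beta_i\,\lambda(\alpha_ia). \]
Taking $a=\beta_j$ we get $\lambda(\alpha_i\beta_j)=\delta_{ij}$, which proves both
equalities in \eqref{eq:zigzag}.

Next, the invariance of $U$ gives
\[ \sum_i\beta_i\otimes(a\triangleright\alpha_i)
=\sum_i\bigl(S(a_{(1)})a_{(2)}\triangleright\beta_i\bigr)\otimes(a_{(3)}\triangleright\alpha_i)
=\sum_i\bigl(S(a)\triangleright\beta_i\bigr)\otimes\alpha_i. \]
Applying $\id\otimes\lambda$ again, we obtain
\[ \sum_i\beta_i\,\lambda(a\triangleright\alpha_i)=S(a)\triangleright1
=\varepsilon(a)\sum_i\beta_i\,\lambda(\alpha_i). \]
So $\lambda:A\to k$ is $A$-linear, and it is $A$-colinear by \eqref{eq:lambda}.
Thus $\mathrm{ev}_A$ is a morphism in $\YD$, as are $m_A$ and $\mathrm{coev}_A$.
Finally, $m_A$ is associative and satisfies $m_A\circ c_{A,A}=m_A$. These two equalities and
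their composites with $\lambda$ are \eqref{eq:assoc} and \eqref{eq:axioms}.
\end{proof}

By Theorem~\ref{thm:functor} we obtain a braided tensor functor $F_A:\mathcal{T}\to\YD$, and
an invariant $F_A(H)\in k$ of handlebody-links. Since
$\lambda(\alpha_i\beta_j)=\delta_{ij}$, our $\mathrm{coev}_A$ is the one defined by dual bases
in~\cite[Sect.~4]{IM14}, so these are exactly the functor and the invariant of Ishii and
Masuoka.

\section{The modified invariants}

Let $A$ be unimodular. By raising a piece of an edge, any non-empty handlebody-link can be
written as $H=\mcap\circ T$ with $T:0\to2$. Following~\cite{IM14}, we replace the cap by a
vertex and put
\[ v_A(H)=\varepsilon\bigl(F_A(\mwedge\circ T)(1)\bigr)\in k. \]

\begin{theorem}\label{thm:modified}
\begin{itemize}
\item[(1)] For any choice of $T$ we have $F_A(H)=\lambda(1)\,v_A(H)$.
\item[(2)] If $\lambda(S(z))=\lambda(z)$ for all $z\in Z(A)$, then $v_A(H)$ does not depend
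on $T$, even when $\lambda(1)=0$. Hence $v_A$ is an invariant of handlebody-links.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The element $x=F_A(\mwedge\circ T)(1)$ satisfies $\Delta(x)=1\otimes x$, so
$x=\varepsilon(x)1$. Therefore $F_A(H)=\lambda(x)=\lambda(1)\varepsilon(x)$.

(2) Suppose $H=\mcap\circ T_1=\mcap\circ T_2$, and realize $H$ as a thin neighborhood of a
fixed trivalent graph. Each $\mwedge\circ T_i$ is isotopic to the union of $H$ and a tube
around an arc $\gamma_i$ which runs outside $H$ from $\partial H$ to the top face.
Isotoping $\gamma_i$ through such arcs does not change this tangle. So we may assume that
$\gamma_1$ and $\gamma_2$ are disjoint and start beside distinct interior points of edges.
Drag a short piece of edge along each arc until it lies just under the top face.
This gives a tangle $T':0\to4$ such that $\mwedge\circ T_1$ and $\mwedge\circ T_2$ are, in
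some order,
\[ (\mwedge\,\mcap)\circ T'\qquad\text{and}\qquad(\mcap\,\mwedge)\circ T'. \]
By Lemma~\ref{lem:center}, $F_A((\mwedge\,\mwedge)\circ T')(1)=\theta(z)$ for some
$z\in Z(A)$. As $\mathrm{ev}_A=\lambda\circ m_A$, the two values to be compared are
\[ (\varepsilon\otimes\lambda)\theta(z)=\lambda(z)\qquad\text{and}\qquad
   (\lambda\otimes\varepsilon)\theta(z)=\lambda(S(z)). \]
They are equal by hypothesis.
\end{proof}

\end{document}
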